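# Einstein causality for the intrinsic vector potential without linearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchholz, Ciolli, Ruzzi and Vasselli proved that the topological charges of the electromagnetic field vanish for loop-shaped regions, in regular pure states whose vector potential is linear. We prove that they vanish for all spacelike separated supports, on every oriented globally hyperbolic spacetime of dimension at least four, with no state or continuity assumption. Linearity is replaced by homogeneity and one spacelike relation between the potential and its field strength. For multiplets and for $p$-form potentials in dimension at least $2p+2$, we determine all charges compatible with these relations. We also give a necessary and sufficient condition for the absence of charges in regular representations of the universal algebra, and determine exactly how this criterion fails without regularity.

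## 1. Introduction

The intrinsic vector potential of the electromagnetic field $F$ is defined by $A(\delta f)=F(f)$. The universal C\*-algebra $\mathfrak V$ of [2], a variant of the one in [1], is generated by unitaries $V(u)$, thought of as $e^{iA(u)}$. Here $u$ runs over the co-closed test 1-forms on Minkowski space. Write $\perp$ for spacelike separation of supports, and $\lfloor X,Y\rfloor=XYX^{-1}Y^{-1}$. The relations are:

- **(H)** $V(au)V(bu)=V((a+b)u)$ for $a,b\in\mathbb R$.
- **(W)** $V(u+v)=V(u)V(v)$ if the supports lie in opposite open wedges.
- **(Z)** $\lfloor V(u),V(v)\rfloor$ is central if $u\perp v$.

The commutators in (Z) are called *topological charges*.

### Known results

Roberts [6] found that the potentials of the free field and of its Hodge dual do not commute on linked loops.

The no-go theorem [2, Prop. 3.4] concerns a pure, strongly regular state whose commutator form $\sigma_\pi(u,v)=i\langle\Omega,[A_\pi(u),A_\pi(v)]\Omega\rangle$ is bilinear. It states that $\sigma_\pi(u,v)=0$ if $u,v$ are supported in spacelike separated regions, each of which retracts to a simple spacelike loop. The same paper constructs non-linear potentials, and linear doublets, with non-zero charges.

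The strongest later result in this algebraic setting that I know of is [3, Prop. 3.3]. For two linear, covariant, closed 2-form fields on Minkowski space, the commutator of the potentials on smeared spatial loops is the linking number times a fixed central element.

Two related lines of work use stronger structure. For Wightman fields in the vacuum sector, the commutators can be read off from two-point functions [3, §5], also in other dimensions [4]. For nets whose violations of Haag duality have finite index, Casini and Magán [5] show under further assumptions that commutators of knot operators are determined by linking numbers.

### What is new

Consider the relation

- **(S)** $V(u+\delta f)=V(u)V(\delta f)$ whenever $u\perp f$.

It says that the potential $A(u)$ adds and commutes with the *field strength* $F(f)$ at spacelike distance. In infinitesimal form it holds for every linear local field, and also for non-linear ones (§6). It makes no direct statement about linked loops, because a loop cannot be spacelike to a surface spanning a loop that it links.

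We prove that (H) and (S) alone, in any group, imply
$$V(u+v)=V(u)V(v)=V(v)V(u)\qquad\text{for all }u\perp v .$$
There is no condition on the shape of the supports. Linearity, regularity, purity, covariance and (Z) are not assumed, and spacetime may be curved.

The reduction to Hopf links and the use of the symmetry of the linking number come from [2, 3]. Proving centrality by moving a link away comes from [1]. The main new ingredients are the cutting argument of §3, which gives homology invariance without linearity, and the computation of §5, which replaces continuity.

## 2. Setting and results

Let $M$ be a connected, oriented, globally hyperbolic spacetime of dimension $d+1$. Let $p\ge1$ with $d\ge 2p+1$, and let $E$ be a finite-dimensional real vector space.

Test forms are smooth, compactly supported and $E$-valued. The letters $f,k$ denote test $(p+1)$-forms, and $\mathcal C$ is the space of all $\delta f$. On Minkowski space, $\mathcal C$ consists of all co-closed test $p$-forms. The electromagnetic case is $d=3$, $p=1$, $E=\mathbb R$, and $E=\mathbb R^N$ describes an $N$-plet.

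Let $K^\perp=M\setminus(J^+(K)\cup J^-(K))$, and write $K\perp L$ if $L\subset K^\perp$. For forms and chains, these symbols refer to supports. We use three standard facts.

**(G1)** The causal relation is closed [7, Ch. 14]. So for compact $K$ the sets $J^\pm(K)$ are closed, and spacelike separated compact sets have spacelike separated open neighbourhoods.

**(G2)** $M=\mathbb R\times\Sigma$ smoothly, where the lines $\mathbb R\times\{x\}$ are timelike and the coordinate $t$ increases strictly along future-directed causal curves [8]. Distinct points of one slice are therefore spacelike separated. The projection $\mathrm{pr}:M\to\Sigma$ maps spacelike separated sets to disjoint sets.

**(G3)** For open $U\subset M$, the homology of the complex of test forms in $U$, with differential $\delta$, is the singular homology $H_*(U;E)$. This identification is natural for inclusions. It follows from the Hodge operator, Poincaré duality and de Rham's theorem [9, 10].

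A *link* is a pair $(u,v)\in\mathcal C^2$ with $u\perp v$. A *move* replaces it by $(u+\delta f,v)$ with $f\perp v$, or by $(u,v+\delta f)$ with $f\perp u$.

**The linking tensor.** Suppose $d=2p+1$, and put $\varepsilon=(-1)^{p+1}$. For open $U$, let $N(U)$ be the kernel of $H_p(U;\mathbb Q)\to H_p(M;\mathbb Q)$. If $U\perp U'$, the classical linking number of the projected cycles in $\Sigma$ is a bilinear map
$$\mathrm{lk}:N(U)\times N(U')\to\mathbb Q .$$
Exchanging its arguments multiplies it by $\varepsilon$ [11, Lemma 1.2].

Given a link $(u,v)$, choose neighbourhoods $U\perp U'$ of the supports. The classes of $u$ and $v$ lie in $N(U)\otimes_{\mathbb Q}E$ and $N(U')\otimes_{\mathbb Q}E$. Pairing them gives
$$\mathrm{Lk}(u,v)\in E\otimes_{\mathbb Q}E .$$
By naturality and (G1), this tensor is independent of $U,U'$, invariant under moves, and additive in each argument where defined. Also, $\mathrm{Lk}(v,u)$ is $\varepsilon$ times the flip of $\mathrm{Lk}(u,v)$. It matters that the tensor product is over $\mathbb Q$.

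Put
$$T=(E\otimes_{\mathbb R}E)\big/\operatorname{span}\{x\otimes y+\varepsilon\, y\otimes x\}.$$
Thus $T=\bigwedge^2E$ for odd $p$, and $T=\mathrm{Sym}^2E$ for even $p$. Let $\omega(u,v)\in T$ be the image of $\mathrm{Lk}(u,v)$. Then $\omega(v,u)=-\omega(u,v)$.

If $d>2p+1$, put $T=0$ and $\omega=0$.

**Theorem 1.** *Let $G$ be a group and let $V:\mathcal C\to G$ satisfy* (H) *and* (S).

(a) *There is a unique homomorphism $\psi:(T,+)\to G$ such that, for all $u\perp v$,*
$$V(u+v)=\psi(\omega(u,v))\,V(u)V(v),\qquad \lfloor V(u),V(v)\rfloor=\psi(-2\omega(u,v)).$$
*Its values commute with every $V(w)$ for which $w^\perp\neq\emptyset$.*

(b) *If $E=\mathbb R$ and $p$ is odd, or if $d>2p+1$, then $V(u+v)=V(u)V(v)=V(v)V(u)$ for all $u\perp v$. This includes the electromagnetic field.*

(c) *Part* (a) *is optimal: for all $M,p,E$ as above there is such a $V$ with $\psi$ injective.*

The condition $w^\perp\neq\emptyset$ always holds when $\Sigma$ is non-compact.

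**Corollary 2.** *Let $A$ map $\mathcal C$ into a unital real or complex algebra, with $A(au)=aA(u)$ for $a\in\mathbb R$. Suppose that*
$$A(u+\delta f)=A(u)+A(\delta f),\qquad [A(u),A(\delta f)]=0\qquad\text{for }u\perp f. \tag{1}$$
*Then there is a real linear map $Z$ on $T$ such that*
$$A(u+v)=A(u)+A(v),\qquad [A(u),A(v)]=Z(\omega(u,v))\qquad\text{for all }u\perp v .$$
*Condition* (1) *holds whenever $A$ is linear and $F=A\circ\delta$ is local. Moreover, a bilinear form $\sigma_\pi$ as in* [2, Prop. 3.4] *vanishes on all links.*

The corollary contains [2, Prop. 3.4] and the linking formula of [3, Prop. 3.3]. It also shows what non-linear examples must violate. A homogeneous electromagnetic potential that is additive on spacelike separated supports and has a non-zero charge fails to commute with its own field strength at spacelike distance.

The next result does not assume (S). Call a representation $\pi$ of $\mathfrak V$ *homological* if its charges
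$$c_\pi(u,v)=\pi(\lfloor V(u),V(v)\rfloor),\qquad u\perp v,$$
are invariant under moves. Call it *regular* if every map $a\mapsto\pi(V(au))$ is strongly continuous. Let $\mathrm{Lk}^\wedge$ be the image of $\mathrm{Lk}$ in $\bigwedge^2_{\mathbb Q}\mathbb R$. This space is non-zero; for example, $1\wedge\sqrt2\neq0$.

**Theorem 3.**

(a) *If $\pi$ is homological, then $c_\pi=\chi\circ\mathrm{Lk}^\wedge$ for a homomorphism $\chi$ from $\bigwedge^2_{\mathbb Q}\mathbb R$ to the central unitaries of $\pi(\mathfrak V)$.*

(b) *A regular representation has $c_\pi\equiv1$ if and only if it is homological.*

(c) *Every character $\chi:\bigwedge^2_{\mathbb Q}\mathbb R\to U(1)$ occurs in an irreducible homological representation.*

So in a regular representation, linear or not, non-trivial charges are never homology invariants.

## 3. Homology invariance without linearity

**Lemma 4 (cutting).** *Let $K,K',L$ be pairwise spacelike separated compact sets, possibly empty. Let $w=\delta k$ be supported in $K\cup K'$, with $k\perp L$. Then*
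$$w=\delta f+\delta f',\qquad f\perp K'\cup L,\qquad f'\perp K\cup L .$$

*Proof.* Put $W=L^\perp\cap(K^\perp\cup K'^\perp)$. We first show that the inclusion $W\subset L^\perp$ is a homotopy equivalence.

Fix $x\in\Sigma$. For compact $C$, let
$$a_C=\sup\{t:(t,x)\in J^-(C)\}\in[-\infty,\infty),$$
$$b_C=\inf\{t:(t,x)\in J^+(C)\}\in(-\infty,\infty].$$
The fibre of $C^\perp$ over $x$ is the interval $I_C=(a_C,b_C)$, which is empty if $a_C\ge b_C$.

If $C\perp C'$, then $J^-(C)\cap J^+(C')=\emptyset$. Hence $a_C<b_{C'}$, and likewise $a_{C'}<b_C$. This has two consequences.

- $I_C$ and $I_{C'}$ are not both empty, since otherwise $b_C\le a_C<b_{C'}\le a_{C'}<b_C$.
- If both are non-empty, they intersect, since $\max(a_C,a_{C'})<\min(b_C,b_{C'})$.

Therefore the fibre $I_L\cap(I_K\cup I_{K'})$ of $W$ is an interval, and it is non-empty whenever $I_L$ is.

So the open sets $W$ and $L^\perp$ have the same projection and convex fibres. A partition of unity glues locally constant sections of $W$ into a continuous section over this projection. Both sets deformation retract along the fibres onto its graph. This proves the homotopy equivalence.

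Now $K\cup K'\subset W$, and the class of $w$ vanishes in $H_p(L^\perp;E)$. It therefore vanishes in $H_p(W;E)$, so $w=\delta k_1$ with $k_1$ supported in $W$. Split $k_1$ by a partition of unity subordinate to the cover of $W$ by $(K'\cup L)^\perp$ and $(K\cup L)^\perp$. ∎

Let $V$ satisfy (H) and (S). Then $V(0)=1$ and $V(-u)=V(u)^{-1}$. Applying (S) to $(-u,-f)$ and inverting gives
$$V(u+\delta f)=V(u)V(\delta f)=V(\delta f)V(u)\qquad(u\perp f). \tag{2}$$

**Proposition 5.** *On links, the function $D(u,v)=V(u)^{-1}V(u+v)V(v)^{-1}$ is invariant under moves.*

*Proof.* Fix $v$ and put $R(u)=V(u)^{-1}V(u+v)$. If $f$ is spacelike to both $u$ and $v$, then (2) gives
$$R(u+\delta f)=\big(V(\delta f)V(u)\big)^{-1}V(\delta f)V(u+v)=R(u). \tag{3}$$
Let $u,u'\perp v$ be homologous in $v^\perp$. We must show that $R(u)=R(u')$.

*Case 1: $u\perp u'$.* Apply Lemma 4 to $w=u-u'$, with $K,K',L$ the supports of $u,u',v$. This gives $u-u'=\delta f+\delta f'$ with $f\perp u',v$ and $f'\perp u,v$. By (3),
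$$R(u)=R(u-\delta f')=R(u'+\delta f)=R(u').$$

*Case 2: general $u,u'$.* Apply Lemma 4 to $w=u$, with
$$K=\operatorname{supp}u\cup\operatorname{supp}u',\qquad K'=\operatorname{supp}v,\qquad L=\emptyset .$$
This gives $u=\delta f+\delta f'$ with $f\perp v$ and $f'\perp u,u'$. Put $h=\delta f'=u-\delta f$. The first expression shows that $h\perp u,u'$. The second shows that $h\perp v$ and that $h$ is homologous to $u$, hence to $u'$, in $v^\perp$. By Case 1, $R(u)=R(h)=R(u')$.

For moves in $v$, apply the same argument to $V(u+v)V(v)^{-1}$, using (2) to put $V(\delta f)$ on the right. ∎

## 4. Classification of links

**Proposition 6.** *If $d>2p+1$, every link can be changed into $(0,0)$ by finitely many moves. If $d=2p+1$, the following hold.*

(i) *Links with the same linking tensor are related by finitely many moves.*

(ii) *For every non-empty open $O\subset M$, each element of $E\otimes_{\mathbb Q}E$ is the linking tensor of a link $(\delta f,\delta f')$ with $f,f'$ supported in $O$.*

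(iii) *There is a link $(\ell,\ell')$ of real-valued forms with $\mathrm{Lk}(x\ell,y\ell')=x\otimes y$ for all $x,y\in E$.*

The purely spatial part of this statement is a geometric version of the classical identity $\pi_{2p+1}(K(E,p+1)\vee K(E,p+1))\cong E\otimes_{\mathbb Z}E$. We give a direct proof.

*Proof.* **Step 0: singular cycles.** We also allow *singular links*. These are pairs of spacelike separated singular $p$-cycles with coefficients in $E$, both of which bound in $M$.

Call two links, of either kind, *adjacent* if there are open sets $U\perp U'$ such that their first members lie in $U$ and have the same class there, and their second members lie in $U'$ and have the same class there. Let $\sim$ be the equivalence relation generated by adjacency. The linking tensor is defined for singular links too, and is invariant under $\sim$.

By (G1), replacing one member by a cycle homologous to it in the spacelike complement of the other gives an adjacent link. By (G3), adjacent smooth links differ by two moves.

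Suppose a chain of adjacencies, with open sets $U_j\perp U'_j$, joins two smooth links. Replace each intermediate link by a smooth one with the same classes in $U_{j-1}\cap U_j$ and $U'_{j-1}\cap U'_j$. The adjacencies persist. Hence equivalent smooth links are related by moves, and it suffices to classify singular links up to $\sim$.

**Step 1: flattening.** The truncation $(t,x)\mapsto(\min(t,s),x)$ preserves spacelike separation. To see this, let $(t,x)\perp(t',x')$ with $t\le t'$; note that $x\ne x'$.

- If $t'\le s$, neither point moves.
- If $s\le t$, the images are distinct points of one slice.
- If $t<s<t'$, a causal curve from $(t,x)$ to $(s,x')$ could be continued to $(t',x')$, which is impossible.

The same holds with $\max$ in place of $\min$. Hence the maps
$$c_s(t,x)=(\max(-s,\min(t,s)),x),\qquad s\ge0,$$
preserve spacelike separation.

Let $(z,z')$ be a singular link. By (G1) and homotopy invariance of homology, the equivalence class of $(c_sz,c_sz')$ is locally constant in $s$. For large $s$ this link is $(z,z')$, and for $s=0$ it lies in $\Sigma=\{0\}\times\Sigma$. So we may assume that $z,z'$ are disjoint cycles in $\Sigma$ that bound there. Within $\Sigma$, spacelike separation is just disjointness.

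**Step 2: meridians.** Let $K\subset\Sigma$ be a finite, smoothly embedded complex of dimension at most $p$. A cycle in $\Sigma\setminus K$ that bounds in $\Sigma$ comes from the group
$$H_{p+1}(\Sigma,\Sigma\setminus K;E)\cong H^{d-p-1}(K;E),$$
where the isomorphism is Poincaré–Alexander–Lefschetz duality [10, §VI.8].

If $d>2p+1$, this group is zero. If $d=2p+1$, it is generated by cochains supported on single $p$-simplices. These correspond to $E$-multiples of discs that meet $K$ only once, transversally, inside that simplex. Call the boundary of such a disc a *meridian*. Thus, for $d=2p+1$:

> **(M)** A $p$-cycle in $\Sigma\setminus K$ that bounds in $\Sigma$ is homologous in $\Sigma\setminus K$ to an $E$-combination of meridians, one freely chosen for each $p$-simplex. If $K$ is a disjoint union of $p$-spheres, one meridian for each sphere suffices.

Triangulate the complement of the support of $z$ in $\Sigma$ smoothly. Replace $z'$ by a homologous simplicial cycle in it, with support $K$. If $d>2p+1$, we obtain $(z,z')\sim(0,z')\sim(0,0)$. From now on let $d=2p+1$.

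**Step 3: normal form.** In the interior of the closed unit ball $B\subset\mathbb R^d$, fix a Hopf link $(S,S')$. This consists of two oriented round $p$-spheres, each a meridian of the other, with $\mathrm{lk}(S,S')=1$.

Given orientation-preserving embeddings $\phi_1,\dots,\phi_n:B\to\Sigma$ with disjoint images, put
$$H(x_1,y_1;\dots;x_n,y_n)=\Big(\sum_i x_i\,\phi_iS,\ \sum_i y_i\,\phi_iS'\Big).$$
Its linking tensor is $\sum_i x_i\otimes y_i$.

Since $\Sigma$ is connected and $d\geq 2$, any two such systems of $n$ embeddings are isotopic, by the disc theorem [12, §8.3]. As in Step 1, the equivalence class of $H$ therefore depends neither on the embeddings nor on the order of the pairs.

Every link is equivalent to some $H$. First use (M) to replace $z$ by a combination of very small meridians of $K$. These can be taken of the form $\phi_iS$ for disjoint coordinate balls $\phi_iB$. Then apply (M) to $\bigcup_i\phi_iS$, and replace $z'$ by a combination of the meridians $\phi_iS'$.

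**Step 4: relations.** A pair $(0,y)$ or $(x,0)$ can be deleted from $H$, because the remaining sphere bounds inside its ball. We claim also that
$$H(x,y;\tilde x,y;\dots)\sim H(x+\tilde x,y;\dots).$$

We work in the interior of one ball, so the other Hopf links are unaffected. Place two small copies $(S_1,S_1')$ and $(S_2,S_2')$ of the Hopf link in disjoint balls inside $B$, so that each $S_j$ is a meridian of $S'$ with $\mathrm{lk}(S_j,S')=1$. Apply (M) in the interior of $B$, reading off the coefficients from linking numbers. This shows:

- $S_1$ and $S_2$ are both homologous to $S$ in the complement of $S'$;
- $S'$ is homologous to $S_1'+S_2'$ in the complement of $S_1\cup S_2$.

Hence
$$\big((x+\tilde x)S,\ yS'\big)\sim\big(xS_1+\tilde xS_2,\ yS'\big)\sim\big(xS_1+\tilde xS_2,\ yS_1'+yS_2'\big),$$
which proves the claim. Exchanging the roles of the two members gives additivity in $y$.

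Consider the commutative monoid generated by the pairs $(x,y)$, subject to these deletion and additivity relations. It is a group, since $(-x,y)$ is inverse to $(x,y)$. So it is $E\otimes_{\mathbb Z}E=E\otimes_{\mathbb Q}E$. The class of $H$ thus depends only on $\sum_i x_i\otimes y_i$, which proves (i).

**Step 5: realisation.** For (ii), place the balls in the intersection of $O$ with a slice. Represent the two cycles by test forms in spacelike separated neighbourhoods contained in $O$. Both classes vanish in $H_p(O;E)$, so the forms have co-primitives in $O$. For (iii), do this for one Hopf link with real coefficients $1,1$. ∎

## 5. Proof of Theorem 1

If $d>2p+1$, Propositions 5 and 6 give $D\equiv D(0,0)=1$, and all assertions follow. Let $d=2p+1$. The same propositions give
$$D(u,v)=\varphi(\mathrm{Lk}(u,v))$$
for a unique function $\varphi:E\otimes_{\mathbb Q}E\to G$.

**Centrality.** Suppose $w^\perp\ne\emptyset$. Represent a given tensor by $(\delta f,\delta f')$ with $f,f'\perp w$. By (2), $V(w)$ commutes with $V(\delta f)$, $V(\delta f')$ and $V(\delta f+\delta f')$. So it commutes with all values of $\varphi$. In particular,
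$$V(u+v)=\varphi(\mathrm{Lk}(u,v))\,V(u)V(v)\qquad(u\perp v). \tag{4}$$
Indeed, $u^\perp\neq\emptyset$ if $v\ne0$, and (4) is trivial if $v=0$.

**Additivity.** Choose non-empty open sets $O\perp\tilde O$. Represent two tensors $\tau,\tilde\tau$ by links $(u,v)$ and $(\tilde u,\tilde v)$ with co-primitives in $O$ and $\tilde O$, respectively. The mixed linking tensors vanish, so $\mathrm{Lk}(u+\tilde u,v+\tilde v)=\tau+\tilde\tau$.

By (2), each of the three factors of $D(u+\tilde u,v+\tilde v)$ splits into a factor from $O$ and a factor from $\tilde O$. Factors from different regions commute. Hence $\varphi(\tau+\tilde\tau)=\varphi(\tau)\varphi(\tilde\tau)$.

**Using (H) on a whole Hopf link.** Fix $x,y\in E$, take $\ell,\ell'$ from Proposition 6(iii), and put
$$X_a=V(ax\ell),\qquad Y_a=V(ay\ell'),\qquad P_a=V(a(x\ell+y\ell')).$$
By (H), all three are one-parameter groups. By (4), $P_a=\varphi(ax\otimes ay)X_aY_a$. Expanding $V(bx\ell+ay\ell')$ by (4) in both orders gives
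$$Y_aX_b=\varphi(bx\otimes ay-\varepsilon\,ay\otimes bx)\,X_bY_a .$$
Therefore
$$P_aP_b=\varphi(ax\otimes ay+bx\otimes by+bx\otimes ay-\varepsilon\,ay\otimes bx)\,X_{a+b}Y_{a+b},$$
whereas
$$P_{a+b}=\varphi(ax\otimes ay+bx\otimes by+bx\otimes ay+ax\otimes by)\,X_{a+b}Y_{a+b}.$$
These are equal, so
$$\varphi(ax\otimes by+\varepsilon\,ay\otimes bx)=1\qquad(a,b\in\mathbb R,\ x,y\in E). \tag{5}$$

Taking $a=b=1$ gives $\varphi(x\otimes y+\varepsilon\,y\otimes x)=1$ for all $x,y$. Apply this to the pair $(x,ay)$ and compare with (5) for $b=1$. The result is
$$\varphi(ax\otimes y)=\varphi(x\otimes ay)\qquad(a\in\mathbb R).$$
So $\varphi$ factors through a homomorphism $\psi$ on $T$.

Equation (4) is now the first formula of (a). Comparing it with the formula for $(v,u)$ gives the second. Uniqueness holds because $\omega$ takes every value in $T$. Part (b) follows because $T=0$ in the cases listed.

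**Optimality.** For $u\in\mathcal C$, write $\star u=d\beta$ with $\beta$ compactly supported. Integrating $\beta$ along the lines $\mathbb R\times\{x\}$ gives a compactly supported $p$-form $\alpha_u$ on $\Sigma$. Up to a fixed sign, $d\alpha_u$ is the fibre integral of $\star u$. So it is supported in $\mathrm{pr}(\operatorname{supp}u)$ and is, up to a fixed sign, Poincaré dual to the projected class of $u$.

By the de Rham formula for linking numbers (cf. [9, §17]), for $u\perp v$ the image of $\mathrm{Lk}(u,v)$ in $E\otimes_{\mathbb R}E$ is
$$\pm\int_\Sigma\alpha_u\wedge d\alpha_v ,$$
again with a fixed sign.

This integral makes sense for all $u,v\in\mathcal C$. By Stokes' theorem it is independent of the choice of $\alpha_u$, and exchanging $u,v$ gives $\varepsilon$ times its flip. Its image in $T$ is therefore a real bilinear antisymmetric extension $\tilde\omega$ of $\omega$.

Give $G=\mathcal C\times T$ the product
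$$(u,q)(v,r)=(u+v,\ q+r-\tilde\omega(u,v)), \tag{6}$$
and put $V(u)=(u,0)$. Relation (H) holds since $\tilde\omega(au,bu)=0$. Relation (S) holds since $\omega(u,\delta f)=0$ for $u\perp f$. Here $\psi(q)=(0,q)$ is injective. ∎

## 6. Fields

**Proof of Corollary 2.** Put $V(u)=\exp(\lambda A(u))$, a formal power series in $\lambda$. Homogeneity gives (H), and (1) gives (S). We have
$$\lfloor V(u),V(v)\rfloor=1+\lambda^2[A(u),A(v)]+O(\lambda^3).$$
Since $-2\omega$ takes every value in $T$, Theorem 1 shows that $\psi(q)=1+\lambda^2\psi_2(q)+O(\lambda^3)$ for all $q$. The map $\psi_2$ is additive.

The first formula of Theorem 1(a), at order $\lambda$, gives $A(u+v)=A(u)+A(v)$. The second, at order $\lambda^2$, gives the commutator formula with $Z=-2\psi_2$. The map $Z$ is real linear because $\omega(au,v)=a\,\omega(u,v)$ and $A(au)=aA(u)$.

For the remaining assertions we need a curved version of the causal Poincaré lemma of [1] (compare [3, Lemma 2.1]):

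> **(P)** If $u\perp f$, then $f$ is a finite sum of forms $f_j$ such that, for each $j$, $u=\delta k_j$ for some $k_j\perp f_j$.

To prove it, let $m=(t_0,x_0)\in\operatorname{supp}f$. The set $\{m\}^\perp$ has interval fibres, misses the line through $m$, and contains the rest of the slice $t=t_0$. It thus deformation retracts onto a copy of $\Sigma\setminus\{x_0\}$. Since $p+1<d$, the map $H_p(\Sigma\setminus\{x_0\};E)\to H_p(\Sigma;E)$ is injective. Hence $u=\delta k_m$ with $k_m\perp m$. The open sets $k_m^\perp$ cover $\operatorname{supp}f$, and a partition of unity proves (P).

If $A$ is linear and $F$ is local, then for $u\perp f$,
$$[A(u),A(\delta f)]=\sum_j[F(k_j),F(f_j)]=0 .$$
So (1) holds.

Finally, suppose $\sigma_\pi$ is bilinear. By (W), it vanishes on forms supported in spacelike separated double cones. Partitions of unity give $\sigma_\pi(\delta k,\delta f)=0$ for $k\perp f$, and then (P) gives $\sigma_\pi(u,\delta f)=0$ for $u\perp f$. Apply Theorem 1(b) to the group $\mathcal C\times\mathbb R$ defined by (6) with $\sigma_\pi$ in place of $\tilde\omega$. It gives $\sigma_\pi(u,v)=0$ for all $u\perp v$. ∎

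**A non-linear example.** On Minkowski space with signature $(+,-,-,-)$, let $A_0$ be the free potential and $\Phi$ an independent massive free scalar field. Put
$$A(u)=A_0(u)+\Phi\Big(\operatorname{sgn}(u^0)\sqrt{\max(u_\mu u^\mu,0)}\Big).$$
The argument of $\Phi$ is a continuous function supported in $\operatorname{supp}u$. It is homogeneous in $u$ and additive on disjoint supports. So $A$ is a covariant, non-linear potential satisfying the hypotheses of Corollary 2.

**A criterion involving only the field strength.** Relation (S) also follows from $V(0)=1$ and the spacelike form of Bogoliubov's causal factorisation,
$$V(g+\delta k+\delta f)=V(g+\delta k)\,V(g)^{-1}\,V(g+\delta f)\qquad(g\in\mathcal C,\ k\perp f).$$
Indeed, let $u\perp f$, take $f_j,k_j$ from (P), and put $g_j=\delta(f_1+\dots+f_j)$ and $g_0=0$. Factorisation applied to $(g_{j-1},k_j,f_j)$ shows that $V(g_j+u)V(g_j)^{-1}$ is independent of $j$. Comparing the first and last values gives (S).

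## 7. Proof of Theorem 3

Here $M$ is four-dimensional Minkowski space, $p=1$, $E=\mathbb R$ and $\varepsilon=1$.

**(a)** By Proposition 6, $c_\pi=\chi\circ\mathrm{Lk}$ for a function $\chi$ on $\mathbb R\otimes_{\mathbb Q}\mathbb R$. Its values are central by (Z).

Represent two tensors by links in spacelike separated double cones. Then (W) gives
$$c_\pi(u+\tilde u,v+\tilde v)=c_\pi(u,v)\,c_\pi(\tilde u,\tilde v),$$
so $\chi$ is a homomorphism. From $c_\pi(x\ell,y\ell')\,c_\pi(y\ell',x\ell)=1$ we get $\chi(x\otimes y+y\otimes x)=1$. Thus $\chi$ factors through $\bigwedge^2_{\mathbb Q}\mathbb R$.

**(b)** If $c_\pi\equiv1$, then $\pi$ is homological. Conversely, let $\pi$ be regular and homological, and let $y\neq0$. The map
$$x\mapsto\chi(x\wedge y)=c_\pi(x\ell,y\ell')$$
is strongly continuous. It equals $1$ on the dense set $\mathbb Qy$, hence everywhere. So $\chi\equiv1$.

**(c)** We first cut each test form into finitely many pieces, at each scale $1/n$.

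For $u\in\mathcal C$, let $K_u=\mathrm{pr}(\operatorname{supp}u)\subset\mathbb R^3$. Call a partition of $K_u$ *$n$-admissible* if the convex hulls of distinct blocks are at distance at least $1/n$. The trivial partition is admissible, and so is the common refinement of two admissible partitions. The number of blocks is bounded, since $K_u$ is compact. Hence there is a finest $n$-admissible partition, and its blocks are open and closed in $K_u$.

Restricting $u$ to the preimages of these blocks gives a finite decomposition $u=\sum_iu_i$ with $u_i\in\mathcal C$. Call the $u_i$ the *$n$-pieces* of $u$. Define
$$s_n(u,v)=\sum_{i,j:\ u_i\perp v_j}\mathrm{Lk}^\wedge(u_i,v_j)\qquad(u,v\in\mathcal C).$$
This function is antisymmetric, and it has the following properties.

1. *If $u\perp v$, then $s_n(u,v)=\mathrm{Lk}^\wedge(u,v)$.* This is additivity of $\mathrm{Lk}$.

2. *$s_n((a+b)u,v)=s_n(au,v)+s_n(bu,v)$.* Indeed, for $a\neq0$ the pieces of $au$ are the $au_i$.

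3. *$s_n(au,bu)=0$.* No piece is spacelike to itself. Distinct pieces project into disjoint convex sets, so their linking tensor vanishes whenever it is defined.

4. *If $u,u'$ lie in opposite wedges, then $s_n(u,u')=0$, and $s_n(u+u',v)=s_n(u,v)+s_n(u',v)$ for all large $n$.* Wedges are convex, so $K_u$ and $K_{u'}$ have disjoint compact convex hulls. This gives $\mathrm{Lk}(u,u')=0$. Once $1/n$ is less than the distance between the hulls, the pieces of $u+u'$ are those of $u$ together with those of $u'$.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and put
$$\beta(u,v)=\lim_{\mathcal U}\chi\big(\tfrac12s_n(u,v)\big)\in U(1).$$
Let $\Gamma$ be the abelian group with generators $[u]$, $u\in\mathcal C$, and relations
$$[au]+[bu]=[(a+b)u],\qquad [u]+[u']=[u+u']\ \text{ for $u,u'$ in opposite wedges}.$$
By properties 2 and 4 and antisymmetry, $\beta$ defines a bicharacter on $\Gamma$. The unitaries
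$$W(\gamma)e_\eta=\beta(\gamma,\eta)\,e_{\gamma+\eta}$$
on $\ell^2(\Gamma)$ satisfy $W(\gamma)W(\gamma')=\beta(\gamma,\gamma')W(\gamma+\gamma')$.

Set $\pi(V(u))=W([u])$. Property 3 gives (H), and property 4 gives (W). All group commutators are scalars, which gives (Z). So $\pi$ is a representation of $\mathfrak V$. For $u\perp v$, property 1 gives
$$c_\pi(u,v)=\beta(u,v)\,\beta(v,u)^{-1}=\chi(\mathrm{Lk}^\wedge(u,v))\,1 .$$
Composing $\pi$ with any irreducible representation of $\pi(\mathfrak V)$ preserves these scalars. ∎

## 8. Remarks on the hypotheses

Relation (S) cannot be replaced by (W) and (Z) in Theorem 1(b), by Theorem 3(c).

Relation (H) cannot be dropped. In the electromagnetic case, the map $V(u)=\exp\big(i\int_\Sigma\alpha_u\wedge d\alpha_u\big)$ satisfies (S), but $V(\ell+\ell')\ne V(\ell)V(\ell')$.

On curved spacetimes, co-exact forms cannot be replaced by co-closed ones. Take $\Sigma$ to be the three-torus, and form the group (6) from a non-zero antisymmetric form on $H_1(M;\mathbb R)$. Then (H) and (S) hold, but suitable disjoint circles give non-commuting elements.

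The degrees with $d<2p+1$ are not treated here.
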